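\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\eb{{\mathbf e}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Ac{{\mathcal A}}
\def\Bc{{\mathcal B}}
\def\Dc{{\mathcal D}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rem}{rem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Syzygies of lattice simplices with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any field, a lattice simplex of dimension $d\ge 3$ has
property $N_p$ if each of its edges has lattice length at least $d+p-1$.
This is the bound that Hering, Schenck, and Smith obtained for dilated
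polytopes, but the edge lengths need not have a common factor.
We also prove $N_p$ for every lattice polytope of dimension $d\ge 3$ that has a
triangulation whose edges have lattice length at least $d+p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, and let $\Pc\subset\RR^d$ be a lattice polytope of dimension $d$.
The \textit{Ehrhart ring} $R_\Pc$ is the graded semigroup ring whose component of
degree $n$ has the lattice points of $n\Pc$ as a basis.
It is an algebra over the polynomial ring $S$ with one variable for each lattice
point of $\Pc$.
Following Green and Lazarsfeld \cite{GL}, we say that $\Pc$ has
\textit{property $N_p$} if $S\to R_\Pc$ is surjective and
$\Tor_i^S(R_\Pc,K)_j=0$ for $1\le i\le p$ and $j\neq i+1$.
Thus $N_0$ is the integer decomposition property, $N_1$ adds that the toric ideal
is generated by quadrics, and $N_2$ adds that the relations among these quadrics
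are generated by linear ones.
The \textit{lattice length} of a lattice segment is the number of its lattice
points minus one.
Our question is how long the edges of $\Pc$ must be in order to force $N_p$.
For dilations, Hering, Schenck, and Smith proved the following bound.

\begin{Proposition}[\cite{HSS}]
\label{prop:HSS}
Suppose that $K$ has characteristic zero, and let $\Qc$ be a lattice polytope of
dimension $d \ge 2$. If $\ell\ge d+p-1$, then $\ell\Qc$ has property $N_p$.
\end{Proposition}

The case $p=0$ goes back to Ewald and Wessels \cite{EW}.
For $d\ge 3$ and $p\ge 1$, Ogata lowered the bound for dilations by one; see
\cite[Section 1]{HSS}.
For polygons, $N_p$ is completely understood \cite{Sch}, so we assume $d\ge 3$
throughout.

The proof of Proposition~\ref{prop:HSS} uses regularity with respect to the line
bundle of $\Qc$. No such line bundle is available when the edges are long but
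their lengths have no common factor.
Whether long edges imply $N_0$ was asked at an Oberwolfach workshop in 2007
\cite{MFO}, and Gubeladze gave a positive answer.

\begin{Proposition}[\cite{Gub}]
\label{prop:Gub}
A lattice polytope of dimension $d$ has property $N_0$ if its edges have lattice
length at least $4d(d+1)$. For a simplex, length $d(d+1)$ suffices.
\end{Proposition}

Haase and Hofmann \cite{HH} replaced $4d(d+1)$ by $2d(d+1)$, and Gonz\'alez and Zhu
\cite{GZ} showed that length $d-1$ implies very ampleness.
Motivated by Mukai's conjecture on syzygies, Song and Zhu conjectured that length
$d-1$ implies $N_0$ (\cite[Conjecture 1.1]{SWZ}).
In \cite{SWZ} this is verified for simplices of dimension $3$, and for simplices of
dimension $4$ with no edge of length $5$.

The natural extension of their conjecture to higher syzygies is that edges of length
$d+p-1$ imply $N_p$, as in Proposition~\ref{prop:HSS}.
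Our main theorem settles this for simplices, for all $d$ and all $p$.

\begin{Theorem}
\label{thm:main}
Let $\Pc$ be a lattice simplex of dimension $d\ge 3$, and let $p\ge 0$.
If every edge of $\Pc$ has lattice length at least $d+p-1$, then $\Pc$ has property
$N_p$ over every field.
\end{Theorem}

Equivalently, a line bundle $L$ on a $\QQ$-factorial projective toric variety of
dimension $d\ge 3$ and Picard number one satisfies $N_p$ if $L\cdot C\ge d+p-1$ for
every invariant curve $C$.
For $p=0$ the bound cannot be lowered. Indeed, if $\Qc$ is the convex hull of the
origin, the first $d-1$ unit vectors, and $(1,\ldots,1,d-1)$, then $n\Qc$ contains a
lattice point with last coordinate $1$ if and only if $n\ge d-1$, so $(d-2)\Qc$
fails $N_0$.
We do not claim that the bound is optimal for $p\ge 1$.

For weighted projective spaces the theorem reads as follows.

\begin{Corollary}
\label{cor:wps}
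Let $d\ge 3$, and grade $T=K[z_0,\ldots,z_d]$ by positive integers $\deg z_i=a_i$.
Let $m$ be a common multiple of the $a_i$ such that $m\ge (d+p-1)\lcm(a_i,a_j)$ for
all $i\ne j$. Then the Veronese subring $\bigoplus_{n\ge 0}T_{nm}$ has property $N_p$.
\end{Corollary}

For example, the ample generator of the Picard group of ${\mathbb P}(2,3,5,7,11)$
satisfies $N_{27}$. Its polytope is not a proper dilation, so
Proposition~\ref{prop:HSS} does not apply to it.

At the cost of one unit of length, the method goes beyond simplices.

\begin{Theorem}
\label{thm:tri}
Let $\Pc$ be a lattice polytope of dimension $d\ge 3$, and let $p\ge 0$.
Suppose that $\Pc$ has a triangulation into lattice simplices all of whose edges have
lattice length at least $d+p$. Then $\Pc$ has property $N_p$ over every field.
\end{Theorem}

The triangulation need not be regular or flag.
If any two vertices of $\Pc$ are adjacent, it is enough that the edges of $\Pc$ have
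length at least $d+p$.
For an arbitrary polytope with long edges, we do not settle whether the bound $d+p-1$
suffices.

Here is the plan of the paper.
Section~\ref{sec:ring} reduces $N_p$ to two statements about the lattice points of
$\Pc$ lying below a real point of the cone over $\Pc$: such points exist, and certain
of them are connected by short steps (Proposition~\ref{criterion}).
Section~\ref{sec:simplex} establishes both statements for simplices.
Section~\ref{sec:last} contains the proofs of Theorems~\ref{thm:main} and
\ref{thm:tri} and of Corollary~\ref{cor:wps}.

\section{Ehrhart rings with property $N_p$}
\label{sec:ring}

Let $\ell$ be a positive integer. We place $\Pc$ at height $\ell$ and put
\[
C=\RR_{\ge 0}(\Pc\times\{\ell\}),\qquad
\Lambda=\ZZ^d\times\ell\ZZ,\qquad
\Ac=(\Pc\cap\ZZ^d)\times\{\ell\}.
\]
Then $R_\Pc=K[C\cap\Lambda]$.
The \textit{height} $|b|$ of $b\in\RR^{d+1}$ is its last coordinate.
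We write $a\le b$ if $b-a\in C$, and we set
\[
\Ac(b)=\{x\in\Ac : x\le b\}.
\]
By induction on the degree, $\Pc$ has property $N_0$ as soon as $\Ac(b)\ne\emptyset$
for all $b\in C\cap\Lambda$ with $|b|\ge 2\ell$.
As in Gubeladze's work on convex normality \cite{Gub}, we shall also need points $b$
outside $\Lambda$.

Let $n_0$ be a positive integer, to be chosen later, and put
\[
\varepsilon=\ell/n_0,\qquad
\widetilde\Lambda=\tfrac{1}{dn_0}\ZZ^d\times\varepsilon\ZZ\supset\Lambda,\qquad
A=K[C\cap\widetilde\Lambda].
\]
The ring $A$ is isomorphic to $R_{d\Pc}$. By \cite[Theorem 1.3.3]{BGT}, it is generated
in height $\varepsilon$ and is Koszul; that is, $\Tor_i^A(K,K)$ is concentrated in
height $i\varepsilon$.
All $A$-modules below are $\widetilde\Lambda$-graded.

Let $V\subset A$ be spanned by the monomials with exponents in $\Ac$, and let
$U=V\otimes_K A$. Then $U_b$ has a basis indexed by $\Ac(b)$.
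Let $E$ be the complex $U\to A$ given by multiplication, placed in cohomological
degrees $0$ and $1$. For an $A$-module $M$, put
\[
H^i_q(M)=H^i(E^{\otimes q}\otimes_A M),
\]
where the tensor power is taken over $A$. This vanishes for $i>q$.
Since $E$ consists of free modules, a short exact sequence of modules yields a long
exact sequence for $H^\bullet_q$. There is also an exact sequence
\begin{equation}
\label{les}
\cdots\to H^{i-1}_{q}(U)\to H^{i-1}_{q}(A)\to H^i_{q+1}(A)\to H^i_{q}(U)\to\cdots,
\end{equation}
in which $H^i_q(U)_b=\bigoplus_{x\in\Ac}H^i_q(A)_{b-x}$.

The next lemma is the usual criterion in terms of tensor powers of the kernel bundle.
The argument that makes it valid in every characteristic is due to Kempf \cite{Kem}.

\begin{Lemma}
\label{kempf}
Suppose that $H^1_q(A)_b=0$ whenever $1\le q\le p+1$, $b\in\Lambda$, and
$|b|\ge(q+1)\ell$. Then $\Pc$ has property $N_p$.
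\end{Lemma}

\begin{proof}
Give $b\in\Lambda$ the degree $|b|/\ell$. Let $M_q$ be the graded $S$-module which is
the sum of the spaces $H^0_q(A)_b$ over all $b\in\Lambda$ of degree at least $q+1$.
For $0\le q\le p$, the hypothesis and \eqref{les} give an exact sequence
\[
0\to M_{q+1}\to V\otimes_K M_q\to (M_q)_{\ge q+2}\to 0 .
\]
We claim that $\Tor^S_k(M_q,K)_n=0$ if $k+q\le p$ and $n>k+q+1$.
For $k=0$ this is the surjectivity above. Let $k\ge 1$, and consider
\[
\Tor^S_k(V\otimes_K M_q,K)_n\to\Tor^S_k((M_q)_{\ge q+2},K)_n\to\Tor^S_k(M_q,K)_n .
\]
The first map is onto because $\Tor^S_{k-1}(M_{q+1},K)_n=0$ by induction on $k$.
The second is onto because $M_q/(M_q)_{\ge q+2}$ is concentrated in degree $q+1$.
The composite is zero, since it is induced by multiplication by linear forms.
This proves the claim.

Now $R_\Pc/M_0=K$, so $\Tor^S_k(R_\Pc,K)_n=0$ for $k\le p$ and $n>k+1$.
As $S\to R_\Pc$ is bijective in degrees $0$ and $1$, this is property $N_p$.
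\end{proof}

A \textit{step} is a triple $(x,x',w)$, where $x,x'\in\Ac$ and $w$ is a rational point
of $C$ with $|w|\le 1$ and $x'\le x+w$. We call $w$ the \textit{cost} of the step.
Given a finite set of steps, we regard $\Ac(b)$ as a graph by joining $x$ and $x'$
whenever there is a step $(x,x',w)$ with $x+w\le b$.

The induction on $q$ in the next proof follows the pattern of \cite{GP} and \cite{HSS}.
The steps take the place of the line bundle with respect to which regularity is measured
there.

\begin{Proposition}
\label{criterion}
Let $p\ge 1$, $\tau\in\{d,d+1\}$, and $\ell\ge\tau+p-1$. Put
$s=\max\{\ell+d+1,\,2d+2\}$. Suppose that a finite set of steps is given and that the
following conditions hold{\rm :}
\begin{itemize}
\item[{\rm (a)}]
$\Ac(b)\ne\emptyset$ for every $b\in C$ with $|b|\ge\ell+d$.
\item[{\rm (b)}]
For the points $b\in C$ with $|b|\ge\ell+\tau$, there are nonempty sets
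$\Bc(b)\subset\Ac(b)$ such that $\Bc(b)\subset\Bc(b')$ for $b\le b'$, and such that
$\Bc(b)$ lies in a single connected component of $\Ac(b)$ if $|b|\ge s$.
\item[{\rm (c)}]
If $\tau=d$, then $\Ac(b)\neq\emptyset$ for every $b\in C$ of the form
$c-w_1-\cdots-w_k$, where $c\in\Lambda$, $|c|=2\ell$, $0\le k\le p$, and each $w_i$ is
the cost of a step.
\end{itemize}
Then $\Pc$ has property $N_p$.
\end{Proposition}

\begin{proof}
Choose $n_0$ to be a multiple of $p\ell$ such that $\widetilde\Lambda$ contains all
costs. Then $p\varepsilon\le 1$.

\medskip
\noindent
{\bf Step 1.} (A module of connected components.)
Let $F$ be the free $A$-module with one generator of degree $x+w$ for each step
$(x,x',w)$. Let $\partial\colon F\to U$ send this generator to the difference of the
basis vectors of $U_{x+w}$ indexed by $x$ and $x'$.
Then $(U/\partial F)_b$ has the connected components of $\Ac(b)$ as a basis, and
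$U\to A$ factors through $U/\partial F$.

For $b\in C\cap\widetilde\Lambda$ with $|b|\ge\ell+\tau$, let $N_b$ be spanned by the
components that meet $\Bc(b)$. Let $N_b=0$ for all other $b$.
By (b), $N=\bigoplus_b N_b$ is a submodule of $U/\partial F$. Moreover, $N$ maps onto
the truncation $A_{\ge\ell+\tau}$, and this map is bijective in heights $\ge s$.
Its kernel and the quotient $A/A_{\ge \ell+\tau}$ have finite length and vanish in heights
$\ge s$. Filtering them by copies of $K$ and using that $A$ is Koszul, we see that the
minimal free resolution $G_\bullet$ of $N$ satisfies
\begin{equation}
\label{heights}
\mbox{$G_i$ is generated in heights at most $s+i\varepsilon\le s+1$ for $i\le p$.}
\end{equation}

\medskip
\noindent
{\bf Step 2.} (The inductive statement.)
Put $t_q=q\ell+d+q-1$. For $1\le q\le p+1$, let $\Dc_q$ consist of all
$b\in\widetilde\Lambda$ with $|b|\ge t_q$ and, if $\tau=d$, also of all points
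\[
c-w_1-\cdots-w_k\qquad (c\in\Lambda,\ \ |c|=(q+1)\ell,\ \ 0\le k\le p+1-q),
\]
where the $w_i$ are costs. From $\ell\ge \tau+p-1$ we get
\begin{equation}
\label{lower}
|b|\ge q\ell+\tau+q-2\ge t_q-1\qquad\mbox{for all } b\in\Dc_q .
\end{equation}
The same inequality shows that $\Dc_q$ contains every $b\in\Lambda$ with
$|b|\ge(q+1)\ell$.
If $q\ge 2$ and $b\in\Dc_q$, then $b-x$ and $b-x-w$ lie in $\Dc_{q-1}$ for each
$x\in\Ac$ and each cost $w$.

By Lemma~\ref{kempf}, it suffices to prove the following for $1\le q\le p+1$:
\begin{itemize}
\item[(i)] $H^1_q(A)_b=0$ for $b\in\Dc_q$;
\item[(ii)] $H^i_q(A)_b=0$ for $i\ge 2$ and $|b|\ge t_{q-1}$.
\end{itemize}
For $q=1$, statement (i) follows from (a) and (c), and (ii) is trivial.
Let $q\ge 2$, put $r=q-1$, and assume both statements for $r$.
Then (ii) follows from \eqref{les}, because $t_{q-1}-\ell\ge t_{q-2}$.

Fix $b\in\Dc_q$. The induction hypothesis gives
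\begin{equation}
\label{UF}
H^1_r(U)_b=H^1_r(F)_b=0 .
\end{equation}
By \eqref{les}, it remains to show that $H^0_r(U)_b\to H^0_r(A)_b$ is onto.

\medskip
\noindent
{\bf Step 3.} (Lifting a cocycle.)
Let $\xi\in H^0_r(A)_b$. In degree $b$, the first two terms of $E^{\otimes r}\otimes N$
involve $N$ in heights $|b|-r\ell$ and $|b|-r\ell+\ell$, respectively.
By \eqref{lower}, these are at least $\ell+\tau$ and $2\ell+\tau\ge s$.
Hence $E^{\otimes r}\otimes N\to E^{\otimes r}$ is surjective on the first term and
injective on the second, and $\xi$ lifts to an element $\eta\in H^0_r(N)_b$.

Next, $H^i_r(G_i)_b=0$ for all $i\ge 2$. This is clear if $i>r$.
If $2\le i\le r$, then $p\ge 2$, so $\ell\ge d+1$ and $s\le 2\ell$.
By \eqref{heights} and \eqref{lower}, the degree $g$ of a generator of $G_i$ satisfies
\[
|b-g|\ge t_q-1-(2\ell+1)=t_{r-1},
\]
and (ii) for $r$ applies.
Let $Z_i$ be the image of $G_i\to G_{i-1}$. Descending induction on $i$ gives
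$H^i_r(Z_i)_b=0$ for $i\ge 2$. Therefore $H^1_r(G_1)_b\to H^1_r(Z_1)_b$ is onto.

The inclusion $N\subset U/\partial F$ lifts to compatible maps $G_0\to U$ and $G_1\to F$.
The image of $\eta$ in $H^1_r(Z_1)_b$ under the connecting map comes from $H^1_r(G_1)_b$.
By naturality, the image of $\eta$ under the connecting map
$H^0_r(U/\partial F)_b\to H^1_r(\partial F)_b$ comes from $H^1_r(F)_b$, which is zero by
\eqref{UF}. Thus $\eta$, and hence $\xi$, lifts to $H^0_r(U)_b$.
\end{proof}

\section{Lattice points of simplices with long edges}
\label{sec:simplex}

In this section, $\Pc$ is a lattice simplex with vertices $v_0,\ldots,v_d$, and the edge
$v_iv_j$ has lattice length $m_{ij}\ge\ell$.
We use coordinates with respect to the basis $\eb_i=(v_i/\ell,1)$ of $\RR^{d+1}$.
Then $C$ is the nonnegative orthant, $\le$ is the coordinatewise order, and
$|b|=b_0+\cdots+b_d$. Put
\[
\delta_{ij}=\ell/m_{ij}\in(0,1].
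\]
Note that $\ell\in\delta_{ij}\ZZ$ and that $\delta_{ij}(\eb_i-\eb_j)\in\Lambda$ is a
primitive edge vector. As steps we take all triples
\[
(x,\ x',\ \delta_{ij}\eb_i)\qquad\mbox{with } x,x'\in\Ac,\quad
x'=x+\delta_{ij}(\eb_i-\eb_j).
\]
We say that $x'$ is obtained from $x$ by a \textit{move from $j$ to $i$}.
Since $x+\delta_{ij}\eb_i$ is the coordinatewise maximum of $x$ and $x'$, two points of
$\Ac(b)$ that differ by a move are always adjacent in $\Ac(b)$.

A point $x\in\Ac$ is \textit{centered at $h$} if $x_i\in\delta_{hi}\ZZ$ for all $i\ne h$.
For $b\in C$, we define
\[
\kappa=\frac{2\ell}{\ell+1},\qquad
\Bc(b)=\{x\in\Ac(b) : x \mbox{ is centered at some $h$ with } b_h\ge\kappa\}.
\]

\subsection{Existence of lattice points}

Given an index $h$, let $\pi\colon\RR^{d+1}\to\RR^d$ forget the $h$-th coordinate, and put
$a_i=\delta_{hi}$ for $i\ne h$. The lattice $\pi(\Lambda)$ contains the vectors $a_i\eb_i$.
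For $y\in\RR^d$, we write $|y|$ for the sum of its coordinates, and $\rem(y)$ for the vector
whose $i$-th coordinate is the remainder of $y_i$ modulo $a_i$, taken in $[0,a_i)$.
Thus $|\rem(y)|<d$.

\begin{Lemma}
\label{landing}
Let $b\in C$ with $b_h\ge 1$. Suppose that $y\in\pi(\Lambda)$ satisfies
\[
0\le y\le\pi(b),\qquad |\pi(b)-y|\le|b|-\ell,\qquad |\rem(y)|\le\ell .
\]
Then there is $x\in\Ac(b)$ with $\rem(\pi(x))=\rem(y)$.
\end{Lemma}

\begin{proof}
The second condition says that $|y|\ge\ell-b_h$.
As long as $|y|>\ell$, we have $y\ne\rem(y)$, so we can subtract some $a_i\eb_i$ and keep
$y\ge 0$. Since $a_i\le 1\le b_h$, this process ends with $\ell-b_h\le|y|\le\ell$.
Because $\ell\eb_h\in\Lambda$, the final $y$ has a preimage $x\in\Lambda$ of height $\ell$.
Its coordinate $x_h=\ell-|y|$ lies in $[0,b_h]$.
\end{proof}

The third condition of Lemma~\ref{landing} holds automatically if $\ell\ge d$.

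\begin{Lemma}
\label{exist}
Let $\ell\ge d$, and let $b\in C$ with $|b|\ge\ell+d$. If $b_h\ge 1$, then $\Ac(b)$ contains
a point centered at $h$. Moreover, $\Bc(b)\ne\emptyset$.
\end{Lemma}

\begin{proof}
For the first assertion, apply Lemma~\ref{landing} to $y=\pi(b)-\rem(\pi(b))$.
For the second, note that
\[
(\ell+d)(\ell+1)-2\ell(d+1)=(\ell-1)(\ell-d)\ge 0 .
\]
Hence the largest coordinate of $b$ is at least $(\ell+d)/(d+1)\ge\kappa\ge 1$.
\end{proof}

For condition (c) of Proposition~\ref{criterion} we must save one unit of height.
The following planar lemma does this when one edge of a triangle is shorter than the other
two.

\begin{Lemma}
\label{triangle}
Let $a,a',c$ be positive rational numbers with $c>\max\{a,a'\}$, and let
$\Gamma\subset\RR^2$ be the lattice generated by $(a,0)$, $(0,a')$, and $(c,-c)$.
For each $\beta\in\RR_{\ge 0}^2$, there is $y\in\Gamma$ with $0\le y\le\beta$ and
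$|\beta-y|\le c$.
\end{Lemma}

\begin{proof}
It is enough to find a nonzero $y\in\Gamma$ with $0\le y\le\beta$ whenever $|\beta|>c$, for
we may then replace $\beta$ by $\beta-y$ and repeat.
This is clear if $\beta_1\ge a$ or $\beta_2\ge a'$. So let $\beta_1<a$ and $\beta_2<a'$,
and assume by symmetry that $a\ge a'$.

Let $G$ be the image of $\Gamma$ in $(\RR/a\ZZ)\times(\RR/a'\ZZ)$, and let $n$ be its order.
Since $nc/a$ is an integer larger than $n$, we have $n(c/a-1)\ge 1$.
The projection of $G$ to either circle is a finite subgroup, and its fibers have equal size.
Hence more than $n\beta_1/a$ elements of $G$ have first coordinate in $[0,\beta_1]$, and more
than $n\beta_2/a'$ have second coordinate in $[0,\beta_2]$.
The number of elements with both properties exceeds
\[
n\left(\frac{\beta_1}{a}+\frac{\beta_2}{a'}-1\right)>n\left(\frac{c}{a}-1\right)\ge 1 .
\]
One of them is nonzero, and it gives the required $y$.
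\end{proof}

\begin{Lemma}
\label{saving}
Let $p\ge 1$ and $\ell\ge d+p-1$. Let $b\in C$ be of the form
\[
b=c-\sum_{\nu=1}^k\delta_\nu\eb_{i_\nu},\qquad \delta_\nu=\delta_{i_\nu j_\nu},
\]
where $c\in\Lambda$, $|c|=2\ell$, and $0\le k\le p$. Then $\Ac(b)\ne\emptyset$.
\end{Lemma}

\begin{proof}
Put $t=|b|-\ell$. Since $\ell\ge d-1+k$, we have
\begin{equation}
\label{slack}
t=\ell-\sum_{\nu}\delta_\nu\ge d-1+\sum_{\nu}(1-\delta_\nu).
\end{equation}
In particular $|b|\ge 2d-1\ge d+1$, so we can fix $h$ with $b_h\ge 1$.
By Lemma~\ref{landing}, it suffices to find $y\in\pi(\Lambda)$ with $0\le y\le\pi(b)$ and
$|\pi(b)-y|\le t$. Let $r=\rem(\pi(b))$.

\medskip
\noindent
{\bf Case 1.} (For some $\nu$, we have $h\notin\{i_\nu,j_\nu\}$ and
$\delta_\nu>\max\{a_{i_\nu},a_{j_\nu}\}$.)

Choose the coordinates $i_\nu$ and $j_\nu$ of $y$ by Lemma~\ref{triangle}, applied to the
numbers $a_{i_\nu},a_{j_\nu},\delta_\nu$. For the other $d-2$ coordinates, put $y_i=b_i-r_i$.
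Then $y\in\pi(\Lambda)$ and $|\pi(b)-y|\le 1+(d-2)\le t$.

\medskip
\noindent
{\bf Case 2.} (There is no such $\nu$.)

Interchanging $i_\nu$ and $j_\nu$ in the expression for $b$ only changes $c$ by a lattice
vector of height zero. We may therefore assume that $\delta_\nu\le a_{i_\nu}$ whenever
$i_\nu\ne h$; if $j_\nu=h$, this holds with equality.

If $|r|\le t$, take $y=\pi(b)-r$. Otherwise \eqref{slack} gives
\begin{equation}
\label{tight}
\sum_{i\ne h}(1-r_i)+\sum_\nu(1-\delta_\nu)<1 ,
\end{equation}
where all terms are nonnegative. Put
\[
u=\sum_{i_\nu\ne h}(a_{i_\nu}-\delta_\nu)\eb_{i_\nu},\qquad
y=\pi(b)-u=\pi(c)-\sum_{i_\nu\ne h}a_{i_\nu}\eb_{i_\nu}\in\pi(\Lambda).
\]
Then $u\ge 0$, and \eqref{tight} shows that $|u|\le\sum_\nu(1-\delta_\nu)<r_i\le b_i$ for each
$i\neq h$. Hence $0\le y\le\pi(b)$ and $|\pi(b)-y|=|u|<1\le t$.
\end{proof}

\subsection{Connectedness of centered points}

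We now show that $\Bc(b)$ lies in one component of $\Ac(b)$ once $|b|$ is large enough.
We begin with points that have the same center.

\begin{Lemma}
\label{samecenter}
Let $b\in C$ with $b_h\ge 2$. Then any two points of $\Ac(b)$ centered at $h$ are connected
in $\Ac(b)$.
\end{Lemma}

\begin{proof}
Let $x\ne x'$ be two such points. If $x_i<x_i'$ with $i\neq h$, we try to change $x$ by a move
from $h$ to $i$. If $x_j>x_j'$ with $j\ne h$, we try a move from $j$ to $h$.
Either move keeps $x$ centered at $h$ and decreases $\sum_{i\ne h}|x_i-x_i'|$.
It stays in $\Ac(b)$ provided that the $h$-th coordinate stays in $[0,b_h]$.

If indices of both kinds exist, then the first move is allowed when $x_h\ge 1$, and the second
when $x_h\le 1$. If only one kind exists, then the new $h$-th coordinate lies between $x_h$
and $x_h'$. So some move is always allowed, and we reach $x'$ after finitely many moves.
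\end{proof}

To change the center we need an estimate for a remainder. It is the reason for the choice of
$\kappa$.

\begin{Lemma}
\label{residue}
Let $\ell\ge 3$ and $k\ge 1$. Let $m\ge\ell$ and $\ell\le m_1\le\cdots\le m_k$ be integers
with $\sigma=\sum_{\nu}1/m_\nu\le 1$. Let $\rho\in[0,1/m)$ be congruent to $-\sigma$ modulo
$\frac1m\ZZ$. Then
\[
\rho+\frac{1}{m_k}\le\frac{2}{\ell+1}.
\]
\end{Lemma}

\begin{proof}
This is clear if $m\ge\ell+1$ and $m_k\ge\ell+1$. It is also clear if $m=\ell$ and
$m_k\ge\ell+3$, because $1/\ell+1/(\ell+3)\le 2/(\ell+1)$ for $\ell\ge 3$.
Three cases remain.

\medskip
\noindent
{\bf Case 1.} ($m_k=\ell$.)
If $m=\ell$, then $\rho=0$. If $m\ge\ell+1$, then $\rho$ is a multiple of $1/(\ell m)$, so
\[
\rho+\frac1\ell\le\frac{\ell-1}{\ell(\ell+1)}+\frac1\ell=\frac{2}{\ell+1}.
\]

\noindent
{\bf Case 2.} ($m=\ell$, $m_k=\ell+1$.)
Here $\rho<1/\ell$ is a multiple of $1/(\ell(\ell+1))$, so $\rho\le 1/(\ell+1)$.

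\medskip
\noindent
{\bf Case 3.} ($m=\ell$, $m_k=\ell+2$.)
Put $D=\ell(\ell+1)(\ell+2)$. Then $\rho$ is a multiple of $1/D$, and
\[
\frac1\ell+\frac1{\ell+2}-\frac2{\ell+1}=\frac2D .
\]
So the inequality can fail only if $\rho=1/\ell-1/D$. Suppose that this happens.
Let $\ell+1$ occur $n$ times and $\ell+2$ occur $n'$ times among the $m_\nu$. Then
\[
n\ell(\ell+2)+n'\ell(\ell+1)\equiv 1\pmod{(\ell+1)(\ell+2)} .
\]
Thus $n\equiv-1\pmod{\ell+1}$ and $2n'\equiv 1\pmod{\ell+2}$, whence $n\ge\ell$ and $n'\ge 2$.
This gives $\sigma\ge\ell/(\ell+1)+2/(\ell+2)>1$, a contradiction.
\end{proof}

\begin{Lemma}
\label{connected}
Let $\ell\ge 3$, and let $b\in C$ with $|b|\ge\max\{\ell+d+1,\,2d+2\}$.
Then $\Bc(b)$ lies in a single connected component of $\Ac(b)$.
\end{Lemma}

\begin{proof}
Fix an index $g$ with $b_g\ge 2$. Let $x\in\Ac(b)$ be centered at $h\ne g$, where
$b_h\ge\kappa$. By Lemma~\ref{samecenter}, it suffices to connect $x$ to a point centered at $g$.

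Let $J=\{0,\ldots,d\}\setminus\{g,h\}$. We change $x$ by moves inside $\Ac(b)$, while keeping
integers $n_j\ge 0$ such that
\begin{equation}
\label{invariant}
x_j-n_j\delta_{hj}\in\delta_{gj}\ZZ_{\ge 0}\quad(j\in J),\qquad
x_h+\sum_{j\in J}n_j\delta_{hj}\in\delta_{gh}\ZZ .
\end{equation}
At the start we take $n_j=x_j/\delta_{hj}$; the last expression in \eqref{invariant} then equals
$\ell-x_g\in\delta_{gh}\ZZ$. When all $n_j$ are zero, $x$ is centered at $g$.
So it is enough to show that a positive value of $\sum_j n_j$ can be decreased.

Among the indices with $n_i>0$, choose $i$ with $m_{hi}$ largest.
If $x_h+\delta_{hi}\le b_h$, we move from $i$ to $h$ and lower $n_i$ by one, which preserves
\eqref{invariant}.

Suppose that $x_h+\delta_{hi}>b_h$. Apply Lemma~\ref{residue} with $m=m_{gh}$ to the list in
which $m_{hj}$ is repeated $n_j$ times. This is allowed because $\sum_j n_j\delta_{hj}\le|x|=\ell$.
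By \eqref{invariant}, the remainder of $x_h$ modulo $\delta_{gh}$ is $\ell\rho$, and the lemma gives
$\ell\rho+\delta_{hi}\le\kappa\le b_h$. Hence $x_h\ge\delta_{gh}$.

We claim that a move from $h$ to $g$, or a move from $g$ to some $j\in J$, stays in $\Ac(b)$.
If the first does not, then $b_g-x_g<1$, and so $x_g>1$. If no move of the second kind does
either, then $b_j-x_j<1$ for all $j\in J$. Together with $b_h-x_h<1$, this gives
$|b|<\ell+d+1$, a contradiction.

The moves in the claim preserve \eqref{invariant} with the same $n_j$, and each of them
increases $x_g+2\sum_{j\in J}x_j$. Since $\Ac$ is finite, we reach a point with
$x_h+\delta_{hi}\le b_h$ after finitely many of them.
\end{proof}

\section{Polytopes with property $N_p$}
\label{sec:last}

We now combine the results of Sections~\ref{sec:ring} and \ref{sec:simplex}.
For $p=0$ we also need the following known fact.

\begin{Lemma}[{\cite{EW}; see also \cite{ON}}]
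\label{EWlemma}
Let $\Qc$ be a lattice polytope of dimension $d\ge 2$. Then every lattice point of $d\Qc$ is the
sum of a lattice point of $\Qc$ and a lattice point of $(d-1)\Qc$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=d+p-1$. First let $p\ge 1$, so that $\ell\ge d\ge 3$.
We apply Proposition~\ref{criterion} with $\tau=d$, using the steps and the sets $\Bc(b)$ of
Section~\ref{sec:simplex}. By definition, $\Bc(b)\subset\Bc(b')$ for $b\le b'$.
Conditions (a) and (b) then follow from Lemmas~\ref{exist} and \ref{connected}, and condition (c) is
Lemma~\ref{saving}. Hence $\Pc$ has property $N_p$.

Now let $p=0$, and let $b\in C\cap\Lambda$ with $|b|\ge 2\ell$. We must show that
$\Ac(b)\ne\emptyset$. Since $|b|\ge 2d-2\ge d+1$, we can fix $h$ with $b_h\ge 1$.
The simplex $\Qc=\conv(\{0\}\cup\{a_i\eb_i : i\ne h\})$ is a lattice polytope with respect to
$\pi(\Lambda)$, and $\rem(\pi(b))$ is a lattice point of $d\Qc$.
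By Lemma~\ref{EWlemma}, we have $\rem(\pi(b))=u+z$ with lattice points $u\in\Qc$ and
$z\in(d-1)\Qc$. Put $y=\pi(b)-z$. Then
\[
0\le y\le\pi(b),\qquad |z|\le d-1\le|b|-\ell,\qquad |\rem(y)|=|u|\le 1\le\ell,
\]
and Lemma~\ref{landing} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wps}]
The ring in question is the Ehrhart ring of the simplex
$\{u\in\RR_{\ge 0}^{d+1} : \sum_i a_iu_i=m\}$. Its $i$-th vertex is $m/a_i$ times the $i$-th unit
vector. Thus its edges have lattice lengths
\[
\gcd(m/a_i,\,m/a_j)=m/\lcm(a_i,a_j)\ge d+p-1,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Put $\ell=d+p$. For each $d$-simplex $\sigma$ of the triangulation, Section~\ref{sec:simplex} provides
a cone $C_\sigma\subset C$, an order $\le_\sigma$, a set of steps, and sets $\Bc_\sigma(b)$ for
$b\in C_\sigma$. Note that $a\le_\sigma b$ implies $a\le b$.
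As steps for $\Pc$ we take the steps of all these simplices.
Condition (a) of Proposition~\ref{criterion} holds by Lemma~\ref{exist}.
Since $2\ell\ge\ell+d$, this already proves the case $p=0$.

Let $p\ge 1$. We verify condition (b) with $\tau=d+1$. Here $s=\ell+d+1\ge 2d+2$.
Let $C'=\{b\in C : |b|\ge s\}$. For $b\in C'$, put
\[
\Bc^*(b)=\bigcup_{\sigma\,:\,b\in C_\sigma}\Bc_\sigma(b),\qquad
\Bc(b)=\bigcup_{b'\in C',\ b'\le b}\Bc^*(b').
\]
The sets $\Bc(b)$ are nonempty subsets of $\Ac(b)$, and they increase with $b$.
We claim the following.
\begin{itemize}
\item[($*$)]
For each $b\in C'$, there is $x\in\Ac$ such that, for all $b'\in C'$ close to $b$, the set
$\Bc^*(b')$ contains $x$ and lies in a single component of $\Ac(b')$.
\end{itemize}
Let $\omega$ be the smallest face of the triangulation whose cone contains $b$.
Since $|b|\ge 2d+2$, the coordinate $b_h$ at some vertex $h$ of $\omega$ is at least $2$.
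Choose $\lambda<1$ so close to $1$ that $\lambda b_h\ge\kappa$ and $\lambda|b|\ge\ell+d$.
By Lemma~\ref{exist}, applied in one simplex $\sigma\supset\omega$, there is a point
$x\le_\sigma\lambda b$ centered at $h$. This point lies in the cone over $\omega$.
Hence it is centered at $h$ and satisfies $x\le_\sigma\lambda b$ in every $\sigma\supset\omega$.
If $b'$ is close to $b$ and $b'\in C_\sigma$, then $\sigma\supset\omega$ and
$\lambda b\le_\sigma b'$, so $x\in\Bc_\sigma(b')$.
Now ($*$) follows from Lemma~\ref{connected}.

Finally, let $b',b\in C'$ with $b'\le b$. Every point $b''$ of the segment $[b',b]$ lies in $C'$
and satisfies $b''\le b$. By ($*$), the set $\Bc^*(b'')$ lies in one component of $\Ac(b)$, and this
component is locally constant as a function of $b''$. It is therefore the same for $b'$ and for $b$.
Thus all of $\Bc(b)$ lies in one component of $\Ac(b)$, and Proposition~\ref{criterion} shows that
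$\Pc$ has property $N_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT}
W.~Bruns, J.~Gubeladze, and N.~V.~Trung,
Normal polytopes, triangulations, and Koszul algebras,
\textit{J. Reine Angew. Math.} \textbf{485} (1997), 123--160.

\bibitem{EW}
G.~Ewald and U.~Wessels,
On the ampleness of invertible sheaves in complete projective toric varieties,
\textit{Results Math.} \textbf{19} (1991), 275--278.

\bibitem{GP}
F.~J.~Gallego and B.~P.~Purnaprajna,
Projective normality and syzygies of algebraic surfaces,
\textit{J. Reine Angew. Math.} \textbf{506} (1999), 145--180.

\bibitem{GZ}
J.~L.~Gonz\'alez and Z.~Zhu,
Generation of jets and Fujita's jet ampleness conjecture on toric varieties,
\textit{J. Pure Appl. Algebra} \textbf{226} (2022), 106873.

\bibitem{GL}
M.~Green and R.~Lazarsfeld,
On the projective normality of complete linear series on an algebraic curve,
\textit{Invent. Math.} \textbf{83} (1986), 73--90.

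\bibitem{Gub}
J.~Gubeladze,
Convex normality of rational polytopes with long edges,
\textit{Adv. Math.} \textbf{230} (2012), 372--389.

\bibitem{MFO}
C.~Haase, T.~Hibi, and D.~Maclagan (organizers),
Mini-Workshop: Projective normality of smooth toric varieties,
Oberwolfach Report No.~39/2007.

\bibitem{HH}
C.~Haase and J.~Hofmann,
Convex-normal (pairs of) polytopes,
\textit{Canad. Math. Bull.} \textbf{60} (2017), 510--521.

\bibitem{HSS}
M.~Hering, H.~Schenck, and G.~G.~Smith,
Syzygies, multigraded regularity and toric varieties,
\textit{Compos. Math.} \textbf{142} (2006), 1499--1506.

\bibitem{Kem}
G.~R.~Kempf,
Projective coordinate rings of abelian varieties,
in: \textit{Algebraic Analysis, Geometry, and Number Theory},
Johns Hopkins Univ. Press, Baltimore, 1989, 225--235.

\bibitem{ON}
S.~Ogata and K.~Nakagawa,
On generators of ideals defining projective toric varieties,
\textit{Manuscripta Math.} \textbf{108} (2002), 33--42.

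\bibitem{Sch}
H.~Schenck,
Lattice polygons and Green's theorem,
\textit{Proc. Amer. Math. Soc.} \textbf{132} (2004), 3509--3512.

\bibitem{SWZ}
L.~Song, H.~Wen, and Z.~Zhu,
On covering simplices by dilations in dimensions 3 and 4,
arXiv:2404.02495.

\end{thebibliography}

\end{document}
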